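# Sharp Strichartz estimates for charge transfer models with critical potentials and accelerated centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Schrödinger equation on $\mathbb R^n$, $n\ge3$, with finitely many large moving potentials in the scaling-critical space $L^{n/2}$. We prove an endpoint estimate whose constant is independent of the trajectories. From it we derive the Strichartz estimates for scattering states under one explicit decay condition, and we show that the rate in this condition is optimal. For straight lines, the theorem of Deng, Soffer and Yao extends from smooth exponentially decaying potentials to $L^{n/2}$ for almost every choice of velocities. For exceptional velocities it can fail, even for smooth potentials in $L^1\cap L^\infty$.

## 1. Introduction

Let $H_0=-\frac12\Delta$ and

$$\mathcal L=i\partial_t-H_0-V(t),\qquad V(t,x)=\sum_{j=1}^mV_j(x-y_j(t)).$$

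Write $U(t,s)$ for the propagator of $\mathcal Lu=0$. A pair $(p,q)$ is *admissible* if $2/p+n/q=n/2$ and $2\le p\le\infty$. The endpoint pair is $(2,r)$, where $r=2n/(n-2)$. We consider the estimate

$$\|P_c(t)\psi\|_{L^p([0,\infty);L^q)}\lesssim\|\psi(0)\|_2+\|F\|_{L^{\tilde p'}([0,\infty);L^{\tilde q'})},\qquad \mathcal L\psi=F,\tag{1.1}$$

where $P_c(t)$ is the projection onto the scattering states, defined below.

### 1.1. Previous results

Deng, Soffer and Yao [DSY, Theorems 1.1–1.2] proved (1.1) for all admissible pairs under three assumptions:

- the $V_j$ are smooth and exponentially decaying;
- $y_j(t)=tv_j$ with distinct $v_j$;
- zero is neither an eigenvalue nor a resonance of $H_j=H_0+V_j$.

Chen [C] obtained Strichartz estimates for scattering states in the same setting. Both works build on the pointwise decay theory of Rodnianski, Schlag and Soffer [RSS] and Cai [Ca]. Both remark that exponential decay is not optimal, without determining what is. Related estimates for rapidly decaying potentials appear in Cuccagna–Maeda [CM]. Later work treats Klein–Gordon equations [CJ] and dimension one [CMo]. Asymptotic completeness alone is known for slower decay; see [Y, H, Gr, W, Z].

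To my knowledge, Strichartz estimates with large critical potentials were known only for one centre. Goldberg [Go] and Mizutani [M] treat a potential at rest. Beceanu [B] and Beceanu–Soffer [BS] treat one moving potential in $\mathbb R^3$. The paper [BS] allows rougher paths than ours, and leaves the case of several centres to future work.

### 1.2. Setting

We assume throughout:

**(H)** Each $V_j\in L^{n/2}(\mathbb R^n)$ is real, and $H_j\varphi=0$ has no nonzero solution $\varphi\in L^r$. That is, zero is neither an eigenvalue nor a resonance.

Each $H_j$ then has finitely many eigenvalues, all negative. Let $P_j$ be the projection onto its eigenfunctions, and let $N=\sum_j\operatorname{rank}P_j$. Fix $\gamma>0$ with $\gamma^2/2<|\lambda|$ for all these eigenvalues $\lambda$.

A *path* is a pair $(y_j,v_j)$ of locally absolutely continuous functions of time with values in $\mathbb R^n$. Put

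$$a_j=|\dot y_j-v_j|+|\dot v_j|.$$

For a $C^2$ trajectory we take $v_j=\dot y_j$, so that $a_j=|\ddot y_j|$. Define

$$G_{y,v}f(x)=e^{iv\cdot(x-y)}f(x-y),\qquad A^{y,v}=G_{y,v}AG_{y,v}^{-1},$$

$$P_j(t)=P_j^{y_j(t),v_j(t)},\qquad \Pi(t)=\sum_jP_j(t).$$

As in [RSS, DSY], the space of scattering states is

$$\mathscr A(s)=\{f\in L^2:\ P_j(t)U(t,s)f\to0\text{ as }t\to+\infty\text{ for every }j\},$$

and $P_c(s)$ is the orthogonal projection onto it. Our results are expressed through the quantities

$$\omega_j(z)=e^{-\gamma|z|}+\big\|e^{-\gamma|x-z|}V_j(x)\big\|_{L^{n/2}_x},$$

$$\varepsilon(t)=\sum_ja_j(t)+\sum_{j\ne l}\omega_j\big(y_l(t)-y_j(t)\big),\qquad \sigma(t)=\|\varepsilon\|_{L^2(t,\infty)}.$$

On a time interval $I$ we use the spaces

$$X=L^2_tL^r_x,\qquad Y=L^2_tL^{r'}_x,\qquad S=C_b(I;L^2)\cap X,\qquad \mathcal N=L^1_tL^2_x+Y.$$

For admissible $(p,q)$, interpolation gives $S\subset L^pL^q$ and $L^{p'}L^{q'}\subset\mathcal N$.

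### 1.3. New results

**Theorem 1.** There is a constant $C$, depending only on $n$, $\gamma$ and the $V_j$, with the following property. For all paths, all compact intervals $I$ with $\varepsilon\in L^2(I)$, and all $u\in S(I)$ with $\mathcal Lu\in\mathcal N(I)$,

$$\|(1-\Pi)u\|_{S(I)}\le C\big(1+\|\varepsilon\|_{L^2(I)}\big)\|u\|_{L^\infty(I;L^2)}+C\|\mathcal Lu\|_{\mathcal N(I)}.$$

Let $\Phi(t):\mathbb C^N\to L^2$ be the map whose columns are the moving eigenfunctions, given in (4.1) below.

**Theorem 2.**

(a) Suppose $\sigma(0)<\infty$. Then there are unitary $N\times N$ matrices $W(t)$ and a unitary map $f\mapsto(f_+,b)$ of $L^2$ onto $L^2\oplus\mathbb C^N$ such that

$$\|U(t,0)f-e^{-itH_0}f_+-\Phi(t)W(t)b\|_2\to0\qquad(t\to+\infty).$$

Moreover $\mathscr A(0)=\{f:b=0\}$, which has codimension $N$. If also $\varepsilon\in L^1(0,\infty)$, one can take $W=1$.

(b) Suppose in addition that $\sigma(t)=O(t^{-1/p_0})$, where $2\le p_0<\infty$. Then (1.1) holds for all admissible pairs with $p,\tilde p\ge p_0$. In particular, $\sigma(t)=O(t^{-1/2})$ gives all pairs, including the double endpoint.

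(c) If $N=0$, no rate is needed. In that case (1.1) holds for all admissible pairs provided only that $\int_t^{t+1}a_j\to0$ for all $j$ and $|y_j-y_l|\to\infty$ for $j\ne l$.

**Corollary 3.** Under (H), estimate (1.1) holds for all admissible pairs in each of the following cases.

1. The paths are $y_j=x_j+tv_j$, with arbitrary $x_j$, and $(v_1,\dots,v_m)$ lies outside a null set depending only on the potentials. If the $V_j$ are radial, all distinct velocities are allowed.
2. For some $b>0$ we have $\|V_j\|_{L^{n/2}(|x-z|<1)}=O(|z|^{-b})$, and the paths are $C^2$ with $|\ddot y_j|\lesssim 1/t$ and $|y_j-y_l|\gtrsim t^{1/b}$ for large $t$ and $j\ne l$. Thus $b=1$ suffices for all straight lines with distinct velocities.
3. The $V_j$ decay exponentially, and the paths are $C^2$ with $|\ddot y_j|\lesssim1/t$ and $|y_j-y_l|\ge C_*\log t$ for large $t$ and $j\ne l$. Here $C_*$ depends only on the potentials.

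Furthermore, for $n=3,4$ and any straight lines with $\nu=\min_{j\ne l}|v_j-v_l|>0$,

$$\|(1-\Pi(t))U(t,s)f\|_{L^2_t(\mathbb R;L^r)}\le C(1+\nu^{-1/2})\|f\|_2,\tag{1.2}$$

with $C$ independent of $s$, the positions and the velocities.

In cases 2 and 3 the velocities need not converge or stay bounded. They may also converge to a common limit.

**Theorem 4 (sharpness).** Let $(p,q)$ be admissible with $p<\infty$. Let $\beta\ge1$ be any nondecreasing function with $\beta(t)\to\infty$. There are models satisfying (H), with $\sigma(0)<\infty$ and $\sigma(t)\lesssim\beta(t)t^{-1/p}$, in which

$$U(\cdot,0)f\notin L^p([0,\infty);L^q)\quad\text{for some }f\in\mathscr A(0).$$

Such models exist in each of these classes:

(a) $m=1$, $V_1\in C_c^\infty$, and $y_1$ is smooth;

(b) $m=2$, $y_1=0$, $y_2=tv$ with $v\neq0$, $V_1\in C_c^\infty$, and $V_2\ge0$ is smooth with derivatives of every order $\geq 0$ in $L^1\cap L^\infty$.

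The exponent $2$ in the hypothesis $\varepsilon\in L^2$ of Theorem 2(a) is also optimal:

(c) There is a model of class (a) with $N=1$ and $\varepsilon\in L^s$ for every $s>2$, for which $\mathscr A(0)=L^2$.

We treat only the scalar model, not the matrix model of [DSY]. The proofs use neither pointwise decay for the perturbed flow nor any previous asymptotic completeness theorem for moving potentials.

Three known ideas enter. Bound states are damped by an imaginary finite-rank term, as in [B] and [CM]. Centres are separated by Faddeev-type equations, a classical approach to this model (see [H]). The bound states are moved by Kato's parallel transport [K].

## 2. Preliminaries

Inner products are linear in the second argument. Functions on a time interval are extended by zero. Put

$$Kg(t)=\int_{-\infty}^te^{-i(t-s)H_0}g(s)\,ds.$$

We use two published estimates.

* **Free flow** [KT]. We have $\|e^{-itH_0}f\|_S\lesssim\|f\|_2$ and $\|Kg\|_S\lesssim\|g\|_{\mathcal N}$.
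* **One potential at rest** [M, Lemma 1.3 and Theorem 1.12 of the arXiv version]. Under (H), $1-P_j$ is the absolutely continuous projection of $H_j$. Solutions of $(i\partial_t-H_j)u=g$ satisfy

$$\|(1-P_j)u\|_X\lesssim\|u(t_0)\|_2+\|g\|_Y.\tag{2.1}$$

**Local theory.** Each $V_j$ is a bounded function plus a function that is arbitrarily small in $L^{n/2}$. A contraction argument on short intervals therefore solves $\mathcal Lu=F\in\mathcal N(I)$ uniquely in $S(I)$, for compact $I$, and gives

$$\|u\|_{S(I)}\le C_{|I|}\big(\|u(t_0)\|_2+\|F\|_{\mathcal N(I)}\big).$$

If $u_1,u_2\in S(I)$ and $\mathcal Lu_1,\mathcal Lu_2\in\mathcal N(I)$, then $\langle u_1,u_2\rangle$ is absolutely continuous and

$$i\partial_t\langle u_1,u_2\rangle=\langle u_1,\mathcal Lu_2\rangle-\langle\mathcal Lu_1,u_2\rangle.\tag{2.2}$$

For $V=0$ this follows by smoothing the data and sources. In general $Vu_k\in Y$, and the potential terms cancel because $V$ is real. In particular $U(t,s)$ is unitary.

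**Eigenfunctions.** If $H_j\phi=\lambda\phi$ with $\phi\in L^2$, then

$$e^{\gamma|x|}\phi\in H^1.\tag{2.3}$$

This is Agmon's argument. Testing the equation against $e^{2g}\phi$, with $g=\gamma\min(|x|,M)$, gives

$$\tfrac12\|\nabla(e^g\phi)\|_2^2+(|\lambda|-\tfrac12\gamma^2)\|e^g\phi\|_2^2\le\int|V_j||e^g\phi|^2.$$

Split $V_j$ into a bounded compactly supported part and a part small in $L^{n/2}$. Absorb the latter by Sobolev's inequality and let $M\to\infty$. It follows from (2.3) that $\phi\in L^1\cap L^r$ and $x\phi,\nabla\phi\in L^{r'}$.

**Galilean frames.** The operators

$$\mathcal G(t)=e^{i(t-\tau)|v_0|^2/2}G_{y_0+(t-\tau)v_0,v_0}$$

are isometries of every $L^q$, and multiplication by $\mathcal G$ commutes with $K$. They also satisfy

$$\mathcal G(t)^{-1}A^{y,v}\mathcal G(t)=A^{y-y_0-(t-\tau)v_0,\;v-v_0}.$$

Write $1_\rho$ for the indicator function of $\{|x|<\rho\}$. The next lemma is a form of local smoothing.

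**Lemma 5.** The operator $\mathcal C_\rho g=\int_0^1e^{isH_0}1_\rho g(s)\,ds$ is compact from $L^2_{t,x}$ to $L^2_x$.

*Proof.* We have

$$0\le\mathcal C_\rho\mathcal C_\rho^*\le C_\rho\,\Xi,\qquad \Xi=\int_{\mathbb R}e^{-s^2}e^{isH_0}e^{-|x|^2}e^{-isH_0}\,ds.$$

In Fourier variables, $\Xi$ has the symmetric kernel

$$k(\xi,\xi')=c\exp\big(-\tfrac14|\xi-\xi'|^2-\tfrac1{16}(|\xi|^2-|\xi'|^2)^2\big).$$

The integral $\int k(\xi,\xi')\,d\xi'$ is bounded. It tends to zero as $|\xi|\to\infty$: rotate $\xi$ to a fixed axis and apply dominated convergence in the variable $\xi'-\xi$. By Schur's test, $\|1_{|\xi|>M}\Xi\|\to0$ as $M\to\infty$. Since $1_{|\xi|\le M}\Xi$ is Hilbert–Schmidt, $\Xi$ is compact. Hence $\mathcal C_\rho$ is compact. ∎

## 3. The damped equation

Put $A_j=V_j-iP_j$ and $A_j(t)=A_j^{y_j(t),v_j(t)}$, so that

$$\mathcal L+i\Pi=i\partial_t-H_0-\sum_jA_j(t).$$

Each $A_j$ is bounded from $L^r$ to $L^{r'}$. The map $(y,v)\mapsto A_j^{y,v}$ is continuous in this operator norm. Indeed, translations are continuous in $L^{n/2}$, and $G_{y,v}\phi$ is continuous in $L^{r'}$ for each eigenfunction $\phi$.

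**Lemma 6.** Let $\bar A(t)=A_j^{y_0+tv_0,v_0}$. For every compact interval $J$ and every $f\in Y(J)$,

$$\|f\|_{Y(J)}\le C_1\|(1+i\bar AK)f\|_{Y(J)},$$

with $C_1$ independent of $J$, $y_0$ and $v_0$.

*Proof.* By a change of Galilean frame we may assume $y_0=v_0=0$. Let $u=-iKf$ and $g=f-A_ju=(1+iA_jK)f$. Then $u$ vanishes at the left endpoint of $J$, and

$$(i\partial_t-H_j+iP_j)u=g.$$

Applying $1-P_j$ and using (2.1) gives $\|(1-P_j)u\|_X\lesssim\|g\|_Y$. For an eigenfunction $\phi$, the coefficient $c=\langle\phi,u\rangle$ solves $i\dot c=(\lambda-i)c+\langle\phi,g\rangle$. Young's inequality gives $\|c\|_{L^2}\lesssim\|g\|_Y$. Thus $\|u\|_X\lesssim\|g\|_Y$, and the claim follows from $f=g+A_ju$. ∎

The next proposition is the main analytic step.

**Proposition 7.** There are $R,\delta,C>0$, depending only on $n$ and the $V_j$, with the following property. Let $I=[t_0,t_1]$ and

$$\mathcal B=\{t\in I:\ |y_j(t)-y_l(t)|<R\text{ for some }j\ne l\}.$$

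Suppose that

$$\int_J\Big(\sum_ja_j+1_{\mathcal B}\Big)dt\le\delta\quad\text{for every interval }J\subset I\text{ with }|J|\le1.\tag{3.1}$$

Then every $u\in S(I)$ with $(\mathcal L+i\Pi)u=F\in\mathcal N(I)$ satisfies

$$\|u\|_{S(I)}\le C\big(\|u(t_0)\|_2+\|F\|_{\mathcal N(I)}\big).$$

*Proof.* When $A_j$ acts on a space-time function, it means $A_j(t)$. We claim that for every $\eta>0$ one can choose $R$ and $\delta$ so that, for all $u\in X(I)$,

$$\|A_ju\|_Y\le C_1\|(1+iA_jK)A_ju\|_Y+\eta\|u\|_X,\tag{3.2}$$

$$\|A_jKA_lu\|_Y\le\eta\|u\|_X\qquad(j\ne l).\tag{3.3}$$

Assume this for the moment, and put $u^0=e^{-i(t-t_0)H_0}u(t_0)-iKF$. Duhamel's formula reads $u=u^0-i\sum_lKA_lu$. Hence

$$(1+iA_jK)A_ju=A_ju^0-i\sum_{l\ne j}A_jKA_lu.$$

By (3.2) and (3.3), $\|A_ju\|_Y\lesssim\|u^0\|_X+\eta\|u\|_X$. Duhamel's formula then gives $\|u\|_S\lesssim\|u^0\|_S+\eta\|u\|_X$. For small $\eta$ this proves the proposition. It remains to prove the claim.

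*Step 1: approximation.* Given $\kappa>0$, choose $\rho$ so large that

$$A_j'=1_\rho\big(V_j1_{|V_j|<\rho}-iP_j\big)1_\rho$$

satisfies $\|A_j-A_j'\|_{L^r\to L^{r'}}\le\kappa$ for all $j$. Define $A_j'(t)$ by conjugation, as for $A_j(t)$. Let $\chi_j(t)$ be the indicator function of $\{|x-y_j(t)|<\rho\}$.

Then $A_j'(t)=\chi_j(t)A_j'(t)\chi_j(t)$. This operator maps $L^r\to L^2$ and $L^2\to L^{r'}$ with norms at most $C_\rho$. Unitarity and the free dispersive estimate give, for all $j$ and $l$,

$$\|\chi_j(t)e^{-i(t-s)H_0}\chi_l(s)\|_{L^2\to L^2}\le C_\rho\langle t-s\rangle^{-n/2}.\tag{3.4}$$

Also, for $t,\tau\in I$ with $|t-\tau|\le L$, condition (3.1) implies

$$|v_j(t)-v_j(\tau)|\le(L+1)\delta,\qquad|y_j(t)-y_j(\tau)-(t-\tau)v_j(\tau)|\le(L+1)^2\delta.\tag{3.5}$$

*Step 2: proof of (3.2).* Let $\zeta(t)=\cos(\pi t/2)1_{[-1,1]}(t)$ and $\zeta_k(t)=\zeta(t/L-k)$ for $k\in\mathbb Z$. Then

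$$\sum_k\zeta_k^2=1,\qquad\Big(\sum_k|\zeta_k(t)-\zeta_k(s)|^2\Big)^{1/2}\lesssim\min(1,|t-s|/L).$$

Since the time exponent is $2$, we have $\sum_k\|\zeta_kg\|_Y^2=\|g\|_Y^2$, and likewise in $X$.

For each nonempty $J_k=I\cap\operatorname{supp}\zeta_k$, pick $\tau\in J_k$ and set

$$\bar A_k(t)=A_j^{y_j(\tau)+(t-\tau)v_j(\tau),\,v_j(\tau)}.$$

By (3.5) and norm continuity, $\|A_j(t)-\bar A_k(t)\|_{L^r\to L^{r'}}\le\kappa$ on $J_k$, provided $\delta$ is small in terms of $L$ and $\kappa$. With $f=A_ju$, Lemma 6 on $J_k$ yields

$$\|\zeta_kf\|_Y\le C_1\|\zeta_k(1+iA_jK)f\|_Y+C_1\|A_j[K,\zeta_k]A_ju\|_Y+C\kappa\|\zeta_kf\|_Y.\tag{3.6}$$

In the commutator term, replace both factors $A_j$ by $A_j'$. Estimating $K\zeta_k$ and $\zeta_kK$ separately, the error has $\ell^2_k$ norm at most $C\kappa\|u\|_X$. For the remaining term, (3.4) and the inequalities of Minkowski and Young give

$$\Big(\sum_k\|A_j'[K,\zeta_k]A_j'u\|_Y^2\Big)^{1/2}\le C_\rho\|u\|_X\int_{\mathbb R}\langle s\rangle^{-n/2}\min(1,|s|/L)\,ds.$$

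The integral tends to zero as $L\to\infty$, because $n\ge3$. Now take the $\ell^2_k$ norm of (3.6). Choosing first $\kappa$ and $\rho$, then $L$, and then $\delta$, we obtain (3.2).

*Step 3: proof of (3.3).* By Step 1, it suffices to make $\mathcal T=\chi_jK\chi_l$ arbitrarily small on $L^2(I\times\mathbb R^n)$ for fixed $\rho$. By (3.1), (3.4) and Schur's test,

$$\|1_{\mathcal B}\mathcal T\|\le C_\rho\delta^{1/2}.$$

For the remaining times, let $0<h\le1\le L$. Set $I_k=I\cap[kh,(k+1)h)$ and $\mathcal T_{k,d}=1_{I_{k+d}\setminus\mathcal B}\,\mathcal T\,1_{I_k}$. By causality and orthogonality,

$$\|1_{I\setminus\mathcal B}\mathcal T\|\le\sum_{d\ge0}\sup_k\|\mathcal T_{k,d}\|.$$

By (3.4), $\|\mathcal T_{k,d}\|\le C_\rho h\langle dh\rangle^{-n/2}$. So the terms with $d=0$ or $d>L/h$ contribute at most $C_\rho(h+L^{1-n/2})$. Fix $h$ and $L$ to make this small.

Consider one of the finitely many $d$ with $1\le d\le L/h$. Translate time so that $\inf I_k=0$, and pass to the Galilean frame in which $y_l(0)=v_l(0)=0$. If $(L+2)^2\delta\le1$, then (3.5) gives $|y_l|\le1$ on $I\cap[0,L+1]$. Hence $\chi_l(s)\le1_{\rho+1}$ on $I_k$, and $|y_j(t)|\ge R-1$ on $I_{k+d}\setminus\mathcal B$. For $t$ in the latter set,

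$$\mathcal T_{k,d}g(t)=\chi_j(t)e^{-itH_0}\mathcal C_{\rho+1}(1_{I_k}\chi_lg).$$

Therefore

$$\|\mathcal T_{k,d}\|\le\sup_{0\le t\le L+1}\big\|1_{|x|\ge R-\rho-1}\,e^{-itH_0}\mathcal C_{\rho+1}\big\|.$$

The right side does not depend on $k$ or on the paths. By Lemma 5, the set

$$\{e^{-itH_0}\mathcal C_{\rho+1}g:\ 0\le t\le L+1,\ \|g\|\le1\}$$

is precompact in $L^2$. So the right side tends to zero as $R\to\infty$. Taking $R$ large and $\delta$ small proves (3.3). ∎

## 4. Proof of Theorem 1

For each $j$, choose an orthonormal basis of eigenfunctions of $\operatorname{Ran}P_j$. List all of them as $\phi_1,\dots,\phi_N$. If $\phi_\alpha$ belongs to $H_j$ and has eigenvalue $\lambda_\alpha$, set

$$\phi_\alpha(t)=e^{i\vartheta_\alpha(t)}G_{y_j(t),v_j(t)}\phi_\alpha,\qquad\dot\vartheta_\alpha=v_j\cdot\dot y_j-\tfrac12|v_j|^2-\lambda_\alpha.\tag{4.1}$$

Direct differentiation gives

$$\mathcal L\phi_\alpha(t)=-e^{i\vartheta_\alpha}G_{y_j,v_j}\big[\dot v_j\cdot x\,\phi_\alpha+i(\dot y_j-v_j)\cdot\nabla\phi_\alpha\big]-\sum_{l\ne j}V_l(\cdot-y_l)\phi_\alpha(t).$$

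By Hölder's inequality,

$$\|V_l(\cdot-y_l)\phi_\alpha(t)\|_{r'}\le\omega_l(y_j-y_l)\,\|e^{\gamma|x|}\phi_\alpha\|_r.$$

Let $\Phi(t)c=\sum_\alpha c_\alpha\phi_\alpha(t)$, $\mathcal R=\mathcal L\Phi$ and $\Gamma=\Phi^*\Phi$. Operators and function-space norms are applied to such maps column by column. Then $\Pi=\Phi\Phi^*$, and $\Phi$ is uniformly bounded in $L^1\cap L^r$.

By (2.3), eigenfunctions attached to different centres $j,l$ have inner product $O(e^{-\gamma|y_j-y_l|})$. By (2.2), $i\dot\Gamma=\Phi^*\mathcal R-\mathcal R^*\Phi$. Altogether,

$$\|\mathcal R(t)\|_{r'}+\|\Gamma(t)-1\|+\|\dot\Gamma(t)\|\lesssim\varepsilon(t).\tag{4.2}$$

Let $F=\mathcal Lu$, $c=\Phi^*u$ and $w=(1-\Pi)u=u-\Phi c$. By (2.2), $i\dot c=\Phi^*F-\mathcal R^*u$. Consequently

$$(\mathcal L+i\Pi)w=(1-\Pi)F+\Phi\mathcal R^*w+\big[\Phi\mathcal R^*\Phi-\mathcal R+i\Phi(1-\Gamma)\big]c.$$

Let $J\subset I$ be an interval. On $J$, the second term on the right has $L^1L^2$ norm $\lesssim\|\varepsilon\|_{L^2(J)}\|w\|_{X(J)}$. The third has $Y$ norm $\lesssim\|\varepsilon\|_{L^2(J)}\|u\|_{L^\infty L^2}$.

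We have $\sum_ja_j+1_{\mathcal B}\le e^{\gamma R}\varepsilon$. So (3.1) holds on $J$ whenever $\|\varepsilon\|_{L^2(J)}\le\delta_1$, for a small constant $\delta_1$. Apply Proposition 7, and decrease $\delta_1$ to absorb the second term. This gives

$$\|w\|_{S(J)}\lesssim\|u\|_{L^\infty(I;L^2)}+\|F\|_{\mathcal N(J)}.$$

Partition $I$ into at most $1+\delta_1^{-2}\|\varepsilon\|_{L^2(I)}^2$ such intervals. Sum the squares of the $X$ norms, using $\sum_J\|F\|_{\mathcal N(J)}^2\lesssim\|F\|_{\mathcal N(I)}^2$. This bounds $\|w\|_{X(I)}$ as required. The $L^\infty L^2$ bound on $w$ is immediate. ∎

**Remark.** The zero-energy condition in (H) cannot be dropped from Theorem 1. Take one centre at rest, and suppose $H_1\varphi=0$ with $\varphi\in L^r$. Then $\varphi\in\dot H^1$. Let $u=\chi(x/\rho)\varphi$, where $\chi\in C_c^\infty$ equals $1$ near the origin. Hölder's inequality gives $\|H_1u\|_{r'}\to0$ as $\rho\to\infty$. Letting $|I|\to\infty$ in Theorem 1 gives $\|(1-P_1)u\|_r\lesssim\|H_1u\|_{r'}$, where $P_1$ is the negative spectral projection. Hence $\varphi=P_1\varphi$, which forces $\varphi=0$.

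## 5. Proofs of Theorem 2 and Corollary 3

In part (c) of Theorem 2 we have $\Pi=0$, and (3.1) holds on $[T,\infty)$ for large $T$. So (c) follows from Proposition 7 and the local theory. From now on assume $\sigma(0)<\infty$.

### 5.1. A parallel frame

By (4.2), $\Gamma-1\in H^1(0,\infty)$, so $\Gamma(t)\to1$. Choose $T\ge1$ such that $\|\Gamma-1\|\le\frac12$ on $[T,\infty)$. We also take $T$ so large that $\sigma(T)$ is smaller than a constant depending only on $n$, $\gamma$ and the $V_j$.

For $t\ge T$, the map $E_0=\Phi\Gamma^{-1/2}$ is an isometry, and $\|\mathcal LE_0\|_{r'}\lesssim\varepsilon$ by (4.2). Applying (2.2) to $E_0^*E_0=1$ shows that $M=E_0^*\mathcal LE_0$ is Hermitian. Define unitary matrices $W(t)$ by $i\dot W=-MW$ and $W(T)=1$. Put $E=E_0W$ and $D=\mathcal LE=(\mathcal LE_0-E_0M)W$. Then

$$E^*E=1,\qquad E^*D=0,\qquad\|D(t)\|_{r'}\lesssim\varepsilon(t).$$

If $\mathcal L\psi=F$, write $\psi=Ec+w$ with $c=E^*\psi$. Then $E^*w=0$, and hence $\Pi w=0$. By (2.2),

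$$i\dot c=E^*F-D^*w,\qquad\mathcal Lw=(1-EE^*)F-Dc+ED^*w.\tag{5.1}$$

Apply Proposition 7 to $w$ on a compact interval $J\subset[T,\infty)$. The term $ED^*w$ has $L^1L^2$ norm $\lesssim\sigma(T)\|w\|_X$ and can be absorbed. With $\tau=\min J$, and a constant independent of $T$ and $J$, we get

$$\|w\|_{S(J)}\lesssim\|w(\tau)\|_2+\|F\|_{\mathcal N(J)}+\|\varepsilon c\|_{L^2(J)}.\tag{5.2}$$

Estimate (5.2) also holds with $\tau=\max J$. To see this, apply the same argument to $\overline{w(-t)}$ and the paths $(y_j(-t),-v_j(-t))$. The condition $\Pi w=0$ is preserved, because each $P_j$ commutes with complex conjugation.

### 5.2. Proof of Theorem 2(a)

Let $\psi=U(t,0)f$. Then $|c|\le\|f\|_2$, so (5.2) gives $\|w\|_{S([T,\infty))}\lesssim\|f\|_2$. By (5.1),

$$\int_t^\infty|\dot c|\lesssim\sigma(t)\|f\|_2.$$

Thus $E(t)^*U(t,0)$ converges in norm to an operator $\Lambda:L^2\to\mathbb C^N$, and $\Lambda\Lambda^*=1$. Put $b=\Lambda f$. Since

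$$\sum_j\|P_j(t)\psi\|_2^2=|\Phi^*\psi|^2\asymp|c|^2,$$

we have $\mathscr A(0)=\ker\Lambda$.

Next, $(i\partial_t-H_0)w=Vw+\mathcal Lw\in\mathcal N([T,\infty))$. By the free Strichartz estimates, $e^{itH_0}w(t)$ converges in $L^2$ to some $f_+$. Since $\Gamma\to1$, this gives the asymptotic formula. It also gives $\|f\|_2^2=\|f_+\|_2^2+|b|^2$.

It remains to show that this isometry is onto. It sends $\Lambda^*b$ to $(0,b)$. For a Schwartz function $g$, (2.2) gives

$$\big|\partial_t\langle\psi,e^{-itH_0}g\rangle\big|=\big|\langle V\psi,e^{-itH_0}g\rangle\big|\lesssim\|w\|_r\|e^{-itH_0}g\|_r+|c|\,t^{-n/2}\|g\|_1.$$

Here we used $\|VE\|_1\le\|V\|_{n/2}\|E\|_{n/(n-2)}\lesssim1$. The integral of the right side over $[t,\infty)$ tends to zero, uniformly for $\|f\|_2\le1$. So $U(0,t)e^{-itH_0}g$ converges in $L^2$. Since $E^*e^{-itH_0}g\to0$ by free dispersion, the limit is sent to $(g,0)$. The range of an isometry is closed, so it is all of $L^2\oplus\mathbb C^N$.

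Finally, $\|\dot W\|\lesssim\varepsilon$. If $\varepsilon\in L^1$, then $W(t)$ converges, and its limit can be absorbed into $b$. ∎

### 5.3. Proof of Theorem 2(b)

Let $\theta=1/p_0$, and normalize the right side of (1.1) to be $1$. Put $\Psi(t)=U(t,0)\Lambda^*$. Then

$$P_c(t)=1-\Psi(t)\Psi(t)^*,\qquad\|\Psi(t)-E(t)\|_2\to0.$$

The local theory, applied to $\psi$ and $\Psi$, gives (1.1) on $[0,T]$.

For $t\ge T$, write $\Psi=E\Theta+Z$ with $\Theta=E^*\Psi$. Then $\|\Theta\|\le1$ and $\|Z(t)\|_2\to0$. Apply the backward form of (5.2) on $[t,t']$ and let $t'\to\infty$. This gives the first of the bounds

$$\|Z\|_{S([t,\infty))}\lesssim\sigma(t),\qquad\|1-\Theta\Theta^*\|=\|1-\Theta^*\Theta\|=\|Z^*Z\|\lesssim\sigma(t)^2.\tag{5.3}$$

The second follows from the first, because $\Theta$ is a square matrix and $\Psi^*\Psi=1$.

For $k\ge0$, define

$$I_k=[2^kT,2^{k+1}T],\qquad F_k=\|F\|_{L^{\tilde p'}(I_k;L^{\tilde q'})},\qquad c_k=2^{-k\theta}\sup_{I_k}|c|.$$

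Since $\tilde p'\le2$, we have $\|(F_k)\|_{\ell^2}\le1$. By hypothesis, $\|\varepsilon\|_{L^2(I_k)}\lesssim2^{-k\theta}$.

*Step 1: bounds on $w$ and $c$.* Since $1/\tilde p\le\theta$, Hölder's inequality gives $\int_{I_l}|E^*F|\le C_T2^{l\theta}F_l$. So (5.1) implies, for $t\in I_k$,

$$|c(t)|\le C_T2^{k\theta}d_k+C\sigma(T)\|w\|_{X([T,t])},\qquad d_k=2^{-k\theta}+\sum_{l\le k}2^{-(k-l)\theta}F_l.$$

Here $C$ is independent of $T$. By Young's inequality, $\|(d_k)\|_{\ell^2}\lesssim1$. Hence

$$\|\varepsilon c\|_{L^2(T,t)}\le C_T'+C\sigma(T)^2\|w\|_{X([T,t])}.$$

Insert this in (5.2) and absorb the last term. Allowing constants to depend on $T$ from now on, we obtain

$$\|w\|_{S([T,\infty))}+\|(c_k)\|_{\ell^2}\lesssim1.\tag{5.4}$$

*Step 2: the projection.* Since $\Psi^*\psi=\Theta^*c+Z^*w$, we have

$$P_c\psi=w+E(1-\Theta\Theta^*)c-Z\Theta^*c-\Psi Z^*w.\tag{5.5}$$

The first term is controlled by (5.4). By (5.3) and $1/p\le\theta$, the norms in $L^p(I_k;L^q)$ satisfy

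$$\|E\|+\|\Psi\|\lesssim2^{k\theta},\qquad\|Z\|\lesssim2^{-k\theta}.$$

Also $\|1-\Theta\Theta^*\|\lesssim2^{-2k\theta}$ on $I_k$. So the second and third terms of (5.5) have $L^p(I_k;L^q)$ norm $\lesssim c_k$.

For the last term, (5.1) gives $\mathcal LZ=-D\Theta+ED^*Z$. Using (2.2) together with $E^*Z=0$ and $E^*w=0$, we find

$$i\partial_t(Z^*w)=Z^*F-Z^*Dc+\Theta^*D^*w.$$

Therefore

$$\int_{I_l}|\partial_t(Z^*w)|\,dt\lesssim2^{-l\theta}g_l,\qquad g_l=F_l+c_l+\|w\|_{X(I_l)}.$$

By (5.4), $\|(g_l)\|_{\ell^2}\lesssim1$. Since $Z^*w\to0$ at infinity,

$$\|\Psi Z^*w\|_{L^p(I_k;L^q)}\lesssim2^{k\theta}\sup_{I_k}|Z^*w|\lesssim\sum_{l\ge k}2^{-(l-k)\theta}g_l.$$

Thus the norms on $I_k$ of the last three terms of (5.5) are bounded in $\ell^2_k$. Since $\ell^2\subset\ell^p$, this proves (1.1). ∎

### 5.4. Proof of Corollary 3

By Fubini's theorem, $\omega_j\in L^{n/2}(\mathbb R^n)$. So for almost every unit vector $\xi$,

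$$\int_0^\infty\omega_j(s\xi)^{n/2}s^{n-1}\,ds<\infty.$$

If $V_j$ is radial, then so is $\omega_j$, and this holds for every $\xi$. We also have $\omega_j(z+h)\le e^{\gamma|h|}\omega_j(z)$. Integrating over $[s,s+1]$ therefore gives, for each such $\xi$ and every fixed $z$,

$$\omega_j(z+s\xi)=O(s^{-2(n-1)/n})=O(s^{-4/3}).$$

For almost every $(v_1,\dots,v_m)$, all the differences $v_l-v_j$ are nonzero and point in such directions. Then $\varepsilon=O(t^{-4/3})$.

In case 2 we have $\omega_j(z)\lesssim\langle z\rangle^{-b}$. In case 3 we have $\omega_j(z)\lesssim e^{-c|z|}$ for some $c>0$, and we take $C_*=1/c$. In both cases $\varepsilon=O(1/t)$. So Theorem 2(b) applies with $p_0=2$ in all three cases.

Finally, Fubini's theorem gives $\int_{\mathbb R}\omega_j(z+tv)^{n/2}dt\lesssim|v|^{-1}$, uniformly in $z$. The function $\omega_j$ is bounded. For $n\le4$ it follows that $\|\varepsilon\|_{L^2(\mathbb R)}^2\lesssim\nu^{-1}$, and Theorem 1 gives (1.2). ∎

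## 6. Proof of Theorem 4

We disturb a bound state by weak kicks at widely separated times. A Strichartz estimate would force a kick at time $t$ to ionize with amplitude $O(t^{-1/p})$. We choose kicks slightly stronger than this.

Fix a real $V_1\in C_c^\infty$ satisfying (H) with $\operatorname{rank}P_1=1$. For example, take a nonpositive bump with coupling constant strictly between its first two Birman–Schwinger thresholds. Let $\phi>0$ be the normalized ground state and $\lambda$ its eigenvalue.

### 6.1. The models in (a) and (b)

Put $\mu_k=k\,t_k^{-1/p}$. Choose $t_1\ge4$, and let $t_k$ increase so fast that

$$t_{k+1}\ge4t_k,\qquad\mu_{k+1}\le\mu_k/2,\qquad\beta(t_kk^{-p})\ge k.$$

For (a), fix a real nonzero $\chi\in C_c^\infty(0,1)$ and let

$$y_1(t)=\sum_k\mu_k\chi(t-t_k)e_1.$$

For (b), fix a nonzero $V_*\in C_c^\infty$ with $V_*\ge0$. Let $v=\nu e_1$, with $\nu$ large as specified below, and put

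$$V_2(x)=\sum_k\mu_kV_*(x+t_kv).$$

Since $V_2\ge0$, the operator $H_2$ satisfies (H) and has no eigenvalues. So $N=1$ in both models.

In both models write $H_0+V(t)=H_1+Q(t)$. The function $Q$ is bounded, and for some $c>0$ and all $t\geq0$,

$$\|Q(t)\phi\|_2\lesssim\sum_k\mu_ke^{-c|t-t_k|},\qquad\varepsilon(t)\lesssim e^{-ct}+\sum_k\mu_ke^{-c|t-t_k|}.\tag{6.1}$$

In particular $\sigma(0)<\infty$. For $2t_{k-1}<t\le2t_k$ we get $\sigma(t)\lesssim\mu_k+e^{-ct/2}$. The quantity $\mu_kt^{1/p}=k(t/t_k)^{1/p}$ is at most $1$ if $t\le t_kk^{-p}$, and at most $2k\le2\beta(t)$ otherwise. Hence $\sigma(t)\lesssim\beta(t)t^{-1/p}$.

By Theorem 2(a), $1-P_c(t)$ has rank one.

### 6.2. The first-order effect of a kick

Let $Q_\infty(s)=-\chi(s)\partial_1V_1$ in (a), and $Q_\infty(s)=V_*(\cdot-sv)$ in (b). Then

$$\int_{-t_k/2}^{t_k}\big\|\mu_k^{-1}Q(t_k+s)\phi-Q_\infty(s)\phi\big\|_2\,ds\to0.\tag{6.2}$$

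In (a) this follows from Taylor's formula. In (b), the bumps with index other than $k$ contribute $O(\mu_k^{-1}t_ke^{-ct_k/4})$, which tends to zero. Define

$$g=\int_{\mathbb R}e^{is(H_1-\lambda)}Q_\infty(s)\phi\,ds.$$

We claim that

$$g\notin\mathbb C\phi.\tag{6.3}$$

In (a), $g=-\tilde\chi(H_1-\lambda)(\phi\,\partial_1V_1)$, where $\tilde\chi(z)=\int e^{isz}\chi(s)\,ds$. This function is entire and not identically zero, so its zero set is countable. Since $H_1$ has no eigenvalues on $\phi^\perp$, the operator $\tilde\chi(H_1-\lambda)$ is injective there. Thus $g\in\mathbb C\phi$ would imply $\phi\,\partial_1V_1\in\mathbb C\phi$. As $\phi>0$, the function $\partial_1V_1$ would be constant, which is impossible for nonzero $V_1\in C_c^\infty$.

In (b), rescaling $s$ and using dominated convergence gives

$$\nu g\to\phi\int_{\mathbb R}V_*(\cdot-se_1)\,ds\quad\text{in }L^2\text{ as }\nu\to\infty.$$

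The limit is nonzero and vanishes outside a cylinder, so it is not in $\mathbb C\phi$. We fix $\nu$ large enough that (6.3) holds. This choice does not depend on the $t_k$.

### 6.3. Failure of the estimate

Suppose that $U(\cdot,0)f\in L^pL^q$ for every $f\in\mathscr A(0)$. Put $h(t)=e^{-i\lambda t}U(0,t)\phi$. By the closed graph theorem and $\phi\in L^{q'}$,

$$\|\langle h(t),f\rangle\|_{L^p(0,\infty)}\lesssim\|f\|_2\qquad(f\in\mathscr A(0)).\tag{6.4}$$

We have $\dot h=ie^{-i\lambda t}U(0,t)Q(t)\phi$. By (6.1), $h$ varies by $O(t_ke^{-ct_k/4})$ on each of the intervals $[t_k/2,3t_k/4]$ and $[3t_k/2,2t_k]$. Their lengths are comparable to $t_k$, so (6.4) implies

$$\|P_c(0)h(t_k/2)\|_2+\|P_c(0)h(2t_k)\|_2\lesssim t_k^{-1/p}=o(\mu_k).\tag{6.5}$$

Let $U_k=e^{i\lambda t_k}U(t_k,0)$, so that $U_kP_c(0)=P_c(t_k)U_k$ and $U_kh(t_k)=\phi$. By (6.1),

$$U_kh(t_k/2)=\phi+O(\mu_k).$$

Together with (6.5), this shows $P_c(t_k)\phi\to0$.

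Next, $Q(t_k+s,x)\to0$ boundedly and pointwise as $k\to\infty$. By Duhamel's formula, $U(t_k,t_k+s)\to e^{isH_1}$ strongly for each $s$. Using (6.2) and dominated convergence,

$$\mu_k^{-1}U_k\big(h(2t_k)-h(t_k/2)\big)=i\mu_k^{-1}\int_{-t_k/2}^{t_k}e^{-i\lambda s}U(t_k,t_k+s)Q(t_k+s)\phi\,ds\to ig.$$

Together with (6.5), this shows $P_c(t_k)g\to0$.

So the rank-one projections $1-P_c(t_k)$ converge to the identity on $\operatorname{span}\{\phi,g\}$. By (6.3) this space is two-dimensional, which is a contradiction. This proves (a) and (b).

### 6.4. Proof of (c)

Use the path of model (a) with $\mu_k=k^{-1/2}$, and with times $t_1\geq1$, $t_{k+1}\ge t_k+1$ still to be chosen. Then $\varepsilon=|\ddot y_1|\in L^s$ for every $s>2$.

Let $S_\mu$ be the propagator over $[0,1]$ for the path $\mu\chi(t)e_1$. Duhamel's formula gives

$$e^{iH_1}S_\mu\phi=\phi-i\mu g+O(\mu^2).$$

By (6.3), $\|(1-P_1)S_\mu\phi\|_2\gtrsim\mu$ for small $\mu$. By unitarity, $|\langle\phi,S_\mu\phi\rangle|\le1-c\mu^2$ for some $c>0$.

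Let $(f_i)$ be a dense sequence in $L^2$. Between kicks the flow is $e^{-itH_1}$, and $e^{-itH_1}(1-P_1)\to0$ weakly. We can therefore choose the $t_k$ inductively, so large that

$$|\langle\phi,S_{\mu_k}(1-P_1)U(t_k,0)f_i\rangle|\le2^{-k}\qquad(i\le k).$$

For fixed $i$, the numbers $b_k=|\langle\phi,U(t_k,0)f_i\rangle|$ then satisfy

$$b_{k+1}\le(1-c/k)b_k+2^{-k}$$

for all large $k$. Hence $b_k\to0$.

The quantity $|\langle\phi,U(t,0)f_i\rangle|$ is constant between kicks and changes by $O(\mu_k)$ during the $k$-th kick. Also $\|P_1(t)-P_1\|\to0$. So every $f_i$ lies in the closed space $\mathscr A(0)$, and $\mathscr A(0)=L^2$. ∎
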